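\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage]{hyperref}

\title{Bott vanishing for factorial Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\Gm{\mathbf{G}_m}
\def\m{\mathfrak{m}}
\def\Oh{\widehat{\Omega}}
\def\T{\mathcal{T}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $X$ be a normal complex projective variety, and write
$\Oh^i_X=(\Omega^i_X)^{**}$ for its sheaves of reflexive differentials.
We say that {\it Bott vanishing} holds on $X$ when
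$$H^j(X,\Oh^i_X\otimes L)=0$$
whenever $j>0$, $i\geq 0$, and $L$ is an ample line bundle.
Projective toric varieties have this property, whether or not they are smooth.
By Kawakami and Totaro, so do varieties with an int-amplified endomorphism
\cite{KT}. That is one reason to study the property on the singular
varieties that come out of the minimal model program.

Totaro proved that exactly 37 smooth Fano 3-folds satisfy Bott vanishing
\cite[Theorem 0.1]{Totaro}. Since then, Bott vanishing has been shown
to fail for the smooth Fano 4-folds of Picard number 1 and index at least 2
other than $\P^4$ \cite{KT}, for many 4-folds of index 1 \cite{Wang},
for many smooth weak Fano 3-folds of Picard number 2 \cite{Sarkar},
and for many flag varieties \cite{Belmans}. Among singular varieties,
Baker treated the Gorenstein del Pezzo surfaces (see \cite{Joshi}).

Here we extend Totaro's classification to all factorial Fano 3-folds with
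isolated singularities. A {\it Fano} variety is a projective klt variety
with $-K_X$ ample, and {\it factorial} means that every Weil divisor
is Cartier. Our class includes all Gorenstein Fano 3-folds with
$\Q$-factorial terminal singularities \cite[Lemma 2]{Cutkosky}.
For a line bundle $N$ on a surface $S$, let $P(S,N)$ be the $\P^1$-bundle
$\P(O\oplus N)$ over $S$. We view $S$ as a section of $P(S,N)$
with normal bundle $N$. Let $Q$ be the smooth quadric 3-fold.

\begin{theorem}
\label{main}
Up to isomorphism, there are exactly 48 factorial Fano 3-folds
with isolated singularities that satisfy Bott vanishing. They are the
37 smooth ones and 11 singular ones. The singular ones are the blow-ups
$X=\Bl_CY$, for the following irreducible curves $C\subset S\subset Y$.
\begin{center}
\upshape\small
\begin{tabular}{l|llll}
 & $Y$ & $S$ & $C$ & singularities of $X$\\
\hline
(2.23) & $Q$ & $\P^1\times\P^1$ & cuspidal, degree $(2,2)$ & $A_2$\\
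(2.28) & $\P^3$ & $\P^2$ & nodal or cuspidal cubic & $A_1$; $A_2$\\
(3.9) & $P(S,O(2))$ & $\P^2$ & one of four quartics
 & $3A_2$; $A_2+A_4$; $A_6$; $E_6$\\
(3.11) & $\P^1\times\P^2$ & $\F_1$ & cuspidal, in $|-K_S|$ & $A_2$\\
(3.14) & $P(S,O(1))$ & $\P^2$ & nodal or cuspidal cubic & $A_1$; $A_2$\\
(4.2) & $P(S,O(1,1))$ & $\P^1\times\P^1$ & cuspidal, degree $(2,2)$ & $A_2$
\end{tabular}
\end{center}
In the first two rows, $S$ is a hyperplane section. In row (3.11),
$S=\Bl_q\P^2$ is a divisor of degree $(1,1)$, and $C$ is the strict transform
of a cuspidal cubic on which $q$ is a smooth point other than the flex.
The quartics in row (3.9) are
\begin{gather*}
x^2y^2+y^2z^2+z^2x^2=2xyz(x+y+z),\qquad (yz-x^2)^2=x^3y,\\
(yz-x^2)^2=xy^3,\qquad y^3z=x^4+x^2y^2.
\end{gather*}
\end{theorem}

The first column gives the Mori--Mukai family of a smoothing of $X$.
No smooth member of these six families satisfies Bott vanishing.
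All eleven singular examples are terminal, and none is toric.
The only 3-fold of Picard number 1 among the 48 is $\P^3$.

The list is no longer complete if either hypothesis on the singularities
is dropped. The cone over a smooth quadric surface is toric, with an
isolated singularity that is not factorial. Also, the del Pezzo surface with an
$E_8$ singularity and no vector fields satisfies Bott vanishing, by Baker
(see \cite{TotaroE8}), and its product with $\P^1$ is a factorial example
that is singular along a curve. We do not classify the examples
in those two larger classes.

Our method also applies in higher dimensions. The {\it index} of a Gorenstein
Fano variety is the largest integer dividing $K_X$ in $\Pic(X)$. Fano 3-folds
are the first case of Fano $n$-folds of index at least $n-2$.
In dimensions above 3, the non-toric examples disappear.

\begin{theorem}
\label{high}
Let $X$ be a Fano variety of dimension $n\geq 4$ and index at least $n-2$,
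with at most isolated local complete intersection singularities. Then $X$
satisfies Bott vanishing if and only if it is a smooth toric variety.
Explicitly, these varieties are $\P^n$,
the 4-folds $\P^2\times\P^2$, $\P^1\times\P^3$,
$\P^1\times \Bl_{\rm pt}\P^3$, $(\P^1)^4$ and $\P_{\P^3}(O\oplus O(2))$,
the blow-up of $\P^5$ along a line, and $\P^3\times\P^3$.
\end{theorem}

The case of smooth 4-folds of Picard number 1 is due to Kawakami and Totaro.
For smooth $X$ of Picard number at least 2, Shao and Zhong reached
the same conclusion from the stronger hypothesis that $X$ has an
int-amplified endomorphism \cite{SZ}.

The proof of Theorem \ref{main} does not require a list of singular
Fano 3-folds. We first show by Mori theory that Bott vanishing forces the
singularities to be local complete intersections (lci).
Then $X$ can be smoothed. As in Stark's argument in the smooth case
\cite[section 2]{Totaro}, we use that the tangent sheaf has nonnegative
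Euler characteristic. Singularities increase this number, but factoriality
limits the increase to the third Betti number of the smoothing.
That leaves 18 families, of which six survive. A single argument then
proves Bott vanishing in all eleven cases.

\tableofcontents

\section{Smoothings}

We work over $\C$, and we often write line bundles additively.
A Fano variety that is factorial or lci is Gorenstein, with canonical
singularities. On such a variety $X$ of dimension $n$, Bott vanishing for
$i=0$ and $i=n$ follows from Kawamata--Viehweg vanishing.
The tangent sheaf is $TX=\Oh^{n-1}_X(-K_X)$. For a smooth Fano 3-fold $V$
of Picard number $\rho$, Riemann--Roch gives \cite[section 2]{Totaro}:
\begin{equation}
\label{chi}
\chi(V,TV)=\tfrac12(-K_V)^3-18+\rho-h^{2,1}(V).
\end{equation}

For a variety $X$ with isolated lci singularities, let $\tau(X)$ be the
length of the sheaf $T^1_X=\mathcal{E}xt^1(\Omega^1_X,O_X)$.
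This total Tjurina number is zero exactly when $X$ is smooth.
A {\it smoothing} of $X$ is a flat projective family over a smooth curve
with one fiber $X$ and the other fibers smooth. We always write $V$
for a very general fiber near $X$. If $X$ is Fano, so is $V$.

The next lemma collects standard arguments. For terminal 3-folds,
compare \cite{Namikawa, NS, JRsmooth}.

\begin{lemma}
\label{smoothing}
Let $X$ be a Fano variety of dimension $n\geq 3$ with isolated lci
singularities. If $H^2(X,TX)=0$, then $X$ has a smoothing. For any smoothing
of $X$, we have $\Pic(X)\cong \Pic(V)$, and the following hold for each
line bundle $L$.
\begin{enumerate}
\item For $i\leq n-2$, the sheaf $\Omega^i_X$ is reflexive,
$h^j(X,\Omega^i_X\otimes L)\geq h^j(V,\Omega^i_V\otimes L)$ for all $j$,
and $\chi(X,\Omega^i_X\otimes L)=\chi(V,\Omega^i_V\otimes L)$.
\item $\chi(X,TX\otimes L)=\chi(V,TV\otimes L)+\tau(X)$.
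\item If $n=3$ and $X$ is factorial, then $\tau(X)\leq 2h^{2,1}(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each singular point can be smoothed locally. The obstructions to gluing
local deformations lie in $H^2(X,TX)$, and the ample line bundle $-K_X$
extends to every deformation. This gives the first assertion.

Topologically, $X$ is obtained from $V$ by collapsing the Milnor fibers
to points. Each Milnor fiber is homotopy equivalent to a bouquet of $n$-spheres
\cite[Chapter 5]{Looijenga}; let $\mu$ be the total number of spheres.
Since $n\geq 3$, we have $H^2(X,\Z)\cong H^2(V,\Z)$. These are the Picard
groups, because $H^1(O)=H^2(O)=0$. For the same reason, line bundles on $X$
extend to the family after an \'etale base change.

Embed the family in a projective space $\P$, and let $N$ be the normal
bundle of $X$. For $i\leq n-2$, the complex
$$0\to S^iN^*\to S^{i-1}N^*\otimes\Omega^1_{\P}|_X\to\cdots\to
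\Omega^i_{\P}|_X\to\Omega^i_X\to 0$$
is exact on the smooth locus, hence everywhere by the acyclicity lemma.
So $\Omega^i_X$ has depth at least $n-i\geq 2$ at the singular points,
and it is reflexive. The same complex for the family is exact on each fiber,
and so the sheaf of relative $i$-forms is flat. This proves (1).
The map of vector bundles $T\P|_X\to N$ has kernel $TX$ and cokernel $T^1_X$,
which proves (2).

For (3), let $U$ be the smooth locus of $X$, and let $\widetilde{X}\to X$
be a resolution that is an isomorphism over $U$, with exceptional locus $Z$.
The map $H^3_Z(\widetilde{X},\Q)\to H^3(Z,\Q)$ is injective, by Goresky and
MacPherson \cite[section 1]{Steenbrink}. It factors through
$H^3(\widetilde{X},\Q)$, and so $H^2(\widetilde{X},\Q)$ maps onto $H^2(U,\Q)$.
Since $H^2(\widetilde{X},O)=0$, the group $H^2(U,\Q)$ is therefore
spanned by divisor classes. By Poincar\'e duality on $U$ and factoriality,
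$$b_4(X)=b_2(U)\leq\rho(X)=b_4(V).$$
The exact sequence
$H^3(V,\Q)\to\Q^{\mu}\to H^4(X,\Q)\to H^4(V,\Q)\to 0$
now gives $\mu\leq b_3(V)=2h^{2,1}(V)$. Finally, $\tau(X)\leq\mu$
by Looijenga and Steenbrink \cite{LS}.
\end{proof}

\section{Blow-ups along singular curves}

For a reduced curve $C$ in a smooth variety $Y$, let $TY(-\log C)$ be the
sheaf of vector fields that preserve the ideal $I_C$. The following
lemma extends the case $m=1$ of \cite[Corollary 6.2]{Totaro}
to singular curves.

\begin{lemma}
\label{blowup}
Let $\pi\colon X\to Y$ be the blow-up of a smooth 3-fold along a reduced
lci curve $C$, with exceptional divisor $E$. Then $X$ is lci, and:
\begin{enumerate}
\item $R\pi_*(\Omega^1_X(-E))=\Omega^1_Y\otimes I_C$.
\item If $C$ has planar singularities, then $X$ is terminal,
$\tau(X)=\tau(C)$, and $R\pi_*TX=TY(-\log C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $I_C=(s_0,s_1)$, and $X$ is the hypersurface $s_0t_1=s_1t_0$ in
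$Y\times\P^1$. So $E$ is a $\P^1$-bundle over $C$, $R\pi_*O_X=O_Y$,
and $R\pi_*O(-E)=I_C$. There is an exact sequence
$$0\to\pi^*\Omega^1_Y\to\Omega^1_X\to\Omega^1_{E/C}\to 0.$$
The line bundle $\Omega^1_{E/C}(-E)$ on $E$ has degree $-1$ on the fibers,
and so all its direct images vanish. That gives (1).

In (2), we can write $I_C=(z,\varphi(x,y))$ in analytic coordinates.
One chart of $X$ is smooth, and the other is $zt=\varphi(x,y)$.
Thus each singular point of $C$ gives one singular point of $X$.
It is an isolated $cA$ point, hence terminal, with the same Tjurina number.
Dualizing the sequence above gives an exact sequence
$$0\to TX\to\pi^*TY\to T_{E/C}(E)\to T^1_X\to 0.$$
By the relative Euler sequence, $R\pi_*(T_{E/C}(E))=N_{C/Y}$. Hence
$R\pi_*TX$ is represented by the complex $TY\to N_{C/Y}\to\pi_*T^1_X$.
The first map is the natural one, with kernel $TY(-\log C)$ and
cokernel $T^1_C$. The second map is onto, since $R^2\pi_*=0$.
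As $T^1_C$ and $T^1_X$ have the same length, the complex is exact
in the middle.
\end{proof}

The next lemma is due to Cutkosky for terminal 3-folds \cite{Cutkosky}.
See Della Noce \cite{DN} for closely related results with isolated canonical
singularities. We include a proof.

\begin{lemma}
\label{contraction}
Let $X$ be a factorial Fano 3-fold with isolated singularities, and let
$f\colon X\to Y$ be the contraction of an extremal ray, with all fibers
of dimension at most 1.
\begin{enumerate}
\item If $Y$ is a surface, then $X$ is lci.
\item If $f$ is birational, then $Y$ is factorial with isolated klt
singularities, and $f$ is the blow-up of an integral lci curve in the
smooth locus of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because the fibers have dimension at most 1, the line bundle $-K_X$ is
basepoint-free over $Y$ \cite[Theorem 5.1]{AW}. We take sections of line
bundles over a small affine neighborhood of a point $y\in Y$.

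In case (1), a general member of $|-K_X|$ is a smooth surface, finite
of degree 2 over $Y$ near $y$. So $Y$ is locally the quotient of a smooth
surface by an involution, and it has multiplicity at most 2 at $y$.
Given $p\in f^{-1}(y)$, choose a member of $|-K_X|$ through $p$ that contains
no component of the fiber. It is also finite of degree 2 over $Y$ near $y$,
and so it has multiplicity at most 4 at $p$. Then $X$ has multiplicity
at most 4 at $p$. A Gorenstein local ring of multiplicity at most 4 has
embedding codimension at most 2, and hence it is a complete intersection.

In case (2), a component of a nontrivial fiber is a rational curve that meets
the smooth locus of $X$. A crepant terminalization of $X$ is lci,
and the strict transform of the curve has negative canonical degree there.
So the curve moves \cite[Theorem II.1.3]{Kollar}. Thus $f$ contracts
a prime divisor $E$ to a curve $C$. Cutting by the pullback of a general
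very ample divisor, we see that a general fiber $\ell$ of $E\to C$
is a $(-1)$-curve on a smooth surface, with $E\cdot\ell=K_X\cdot\ell=-1$.
Therefore $\Pic(X)=f^*\Pic(Y)\oplus\Z E$. It follows that the klt
variety $Y$ is factorial and that $K_X=f^*K_Y+E$.

Let $y\in C$. Two general sections $s_0,s_1$ generate $O(-E)$ near the fiber
over $y$, giving an exact sequence $0\to O(E)\to O^{\oplus 2}\to O(-E)\to 0$.
Since $R^1f_*O(K_X)=0$, these sections generate $f_*O(-E)=I_C$.
In particular, $Y$ is smooth at the generic point of $C$.
The blow-up $\{s_0t_1=s_1t_0\}\subset Y\times\P^1$ is Cohen--Macaulay and
smooth in codimension 1, and $X$ is finite and birational over it.
So it is equal to $X$. If $Y$ were singular at $y$, this Cartier divisor
would be singular along $y\times\P^1$. Hence $Y$ is smooth along $C$.
\end{proof}

\section{Singularities that are not complete intersections}

\begin{proposition}
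\label{nonlci}
Let $X$ be a factorial Fano 3-fold with isolated singularities.
If $X$ is not lci, then $H^2(X,\Oh^1_X(-K_X))\neq 0$.
\end{proposition}

The map $\Omega^1_X\to\Oh^1_X$ is an isomorphism outside finitely many points,
and so we may compute this group using $\Omega^1_X$.

\begin{proof}
We first treat Picard number 1. Let $H$ be the ample generator of $\Cl(X)$.
Then every member of $|H|$ is integral.

Suppose that the index is at least 2. By Fujita and Shin, $X$ is $\P^3$,
a quadric, or a del Pezzo 3-fold of some degree $d=H^3$ \cite{Fujita, Shin}.
For $d\leq 4$, it is a complete intersection in the smooth locus of a weighted
projective space. For $d\geq 5$, $H$ embeds $X$ in $\P^{d+1}$, and $X$ is not
a cone, because $H$ generates $\Cl(X)$. Projection from a point
of multiplicity $k$ then gives a nondegenerate 3-fold in $\P^d$ of degree
at most $d-k$, and so $k\leq 2$. In all these cases $X$ is lci.

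So $H=-K_X$. Write $H^3=2g-2$. If $|H|$ had base points, it would map $X$
to a rational surface scroll or a cone over a rational normal curve,
of degree at least 2 \cite[Theorem 1.1]{JR}. Then $|H|$ would have reducible
members. So $|H|$ is basepoint-free, and its general member is a smooth
K3 surface. By Saint-Donat's results on K3 surfaces \cite{SD}, either $X$ is
a double cover of a 3-fold of minimal degree, or $H$ embeds $X$ as an
arithmetically Cohen--Macaulay subvariety of $\P^{g+1}$. In the first case,
the target has no reducible hyperplane sections. So it is $\P^3$ or $Q$,
and $X$ would be lci. We are therefore in the second case. Also $g\geq 5$,
since Gorenstein rings of codimension at most 2 are complete intersections.
Note that $X$ is not a cone, since a cone over a K3 surface is not klt.

A very general hyperplane section $S$ has $\Pic(S)=\Cl(X)=\Z H$, by the
Noether--Lefschetz theorem of Ravindra and Srinivas, which applies because
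$K_X+H$ is globally generated \cite{RS}. This has two consequences.
First, the homogeneous ideal of $S$, and hence that of $X$, is generated
by quadrics \cite[Theorem 7.2]{SD}. Second, we recover the familiar bound
$g\leq 12$. Indeed, a K3 surface of Picard number 1 and degree at least 24
satisfies Bott vanishing \cite{TotaroK3}. So $g\geq 13$ would give
$H^1(S,TS(-1))=0$ by Serre duality, and then $S$ could only be a hyperplane
section of a cone \cite{Lvovsky}.

Let $p$ be a point where $X$ is not lci. Choose coordinates
$w,x_0,\ldots,x_g$ with $p=[1,0,\ldots,0]$. Each quadric containing $X$ has
the form $w\,l(x)+q(x)$. Let $\Lambda$ be the vector space of linear forms $l$
that occur. It is not zero, because $X$ is not a cone.

We claim that $\dim\Lambda=1$. Otherwise, the surfaces $R=X\cap\{l=0\}$
with $0\neq l\in\Lambda$ cover $X$, and so we can choose one that is not
a cone with vertex $p$. Let $S$ now be a general hyperplane section
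of $X$ through $p$. By Bertini's theorem, $S$ is smooth away from $p$, and
the curve $\Gamma=R\cap S$ is integral. Since $S$ is not lci at $p$,
it has a Gorenstein elliptic singularity there, of some multiplicity $k\geq 5$.
On the minimal resolution of $S$, the fundamental cycle $Z$ satisfies
$K=-Z$, $Z^2=-k$, and $\m_pO=O(-Z)$ \cite[Lemma 5.30 and section 4.4]{KM}.
The local equation $l/w=-q/w^2$ of $\Gamma$ lies in $\m_p^2$. So the pullback
of $\Gamma$ is $\Gamma'+W$, where $\Gamma'$ is the strict transform and
$W\geq 2Z$. Both $W$ and $Z$ have nonpositive degree on each exceptional curve.
Hence $W^2\leq 2W\cdot Z$ and $W\cdot Z\leq 2Z^2$. By adjunction,
$$-2\leq 2p_a(\Gamma')-2=(H-W)\cdot(H-W-Z)\leq 2g-2-6k.$$
This gives $g\geq 15$, a contradiction. The claim is proved.

Thus the ideal of $X$ is generated by one quadric $wl+q$ together with
polynomials in $x_0,\ldots,x_g$. So $X$ is a quadric section of the
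4-dimensional cone that joins $p$ to $X$. This gives a surjection
$I_X/I_X^2\to O_X(-2)$. On the other hand, $H^0(X,T\P^{g+1}(-2))=0$
by the Euler sequence. The conormal sequence shows that
$\Ext^1(\Omega^1_X,O_X(-2))\neq 0$. This group is Serre dual to
$H^2(X,\Omega^1_X(1))$, and so the proposition holds in Picard number 1.

Now let $\rho(X)\geq 2$, and argue by induction on $\rho(X)$. Suppose that
$X$ has a contraction $X=\Bl_CY\to Y$ as in Lemma \ref{contraction}(2)
with $Y$ Fano. Then $Y$ is not lci. By Lemma \ref{blowup}(1), applied
over the smooth locus of $Y$,
$$H^2(X,\Omega^1_X(-K_X))=H^2(Y,\Omega^1_Y\otimes I_C(-K_Y)).$$
Since $C$ is a curve, this group maps onto $H^2(Y,\Omega^1_Y(-K_Y))$,
which is nonzero by induction.

It remains to get a contradiction if there is no such contraction. We follow
Mori and Mukai's treatment of primitive Fano 3-folds \cite{MM, MMprim}.
By Lemma \ref{contraction}, every birational extremal contraction $f$ of $X$
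has an exceptional divisor $E$. We claim that:
\begin{enumerate}
\item[(a)] $-K_X+aE$ is numerically trivial on $E$ for some $a>0$;
\item[(b)] every other prime divisor has nonnegative degree on all curves
in $E$.
\end{enumerate}
This is clear if $f(E)$ is a point, since all curves in $E$ are then
numerically proportional. Otherwise, $-K_X+E=f^*(-K_Y)$ with $-K_Y$ not ample.
So $-K_X+E$ is nonpositive on an extremal ray $R'$ other than the ray $R$
of $f$. Then $E\cdot R'<0$, and so the contraction of $R'$ also maps $E$
to a curve. By Lemma \ref{contraction}(2), $-K_X+E$ is zero on both rays.
Since $E$ is a $\P^1$-bundle over an integral curve, the class of each curve
in $E$ lies in the plane spanned by $R$ and $R'$. Intersecting with ample
divisors from the targets of the two contractions shows that it lies
in the cone $R+R'$. The curves in either ray cover $E$, and (a) and (b) follow.

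By (a), $E$ is negative on every curve in $E$. So (b) shows that the distinct
exceptional divisors $E_i$ are disjoint. The divisor $-K_X+\sum a_iE_i$ is
therefore zero on every birational extremal ray. It is not numerically
trivial, and so some extremal contraction is of fiber type. An extremal
contraction to a surface has 1-dimensional fibers, and it is excluded by Lemma
\ref{contraction}(1). So $X$ has an extremal contraction to a curve,
and $\rho(X)=2$. The other contraction must map some surface to a point,
because the remaining case above required two birational rays. That surface
contains a curve in a fiber of the first contraction. Such a curve lies
in both extremal rays, a contradiction.
\end{proof}

\section{Families where Bott vanishing fails}
\label{fail}

In this section and the next, $X$ is a singular factorial Fano 3-fold with
isolated singularities that satisfies Bott vanishing. By Proposition
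\ref{nonlci}, $X$ is lci. Since $TX$ has no higher cohomology, $X$ has
a smoothing, with fiber $V$. Put $h=h^{2,1}(V)$ and $\tau=\tau(X)$.
By Lemma \ref{smoothing},
\begin{equation}
\label{aut}
\dim\Aut(X)=\chi(V,TV)+\tau,\qquad 0<\tau\leq 2h.
\end{equation}
By \eqref{chi}, it follows that $h>0$ and $\frac12(-K_V)^3+\rho+h\geq 18$.
In the tables of smooth Fano 3-folds \cite{MM}, \cite[Chapter 12]{IP},
numbered as in \cite{Totaro}, these inequalities hold for 18 families:
\begin{gather*}
\text{(1.1)--(1.4), (1.11)--(1.13), (2.1), (2.2), (2.8);}\\
\text{(1.14), (2.25);}\\
\text{(2.23), (2.28), (3.9), (3.11), (3.14), (4.2).}
\end{gather*}
We now exclude the first two lines.

For the first line, we show that $H^2(V,\Omega^1_V\otimes L)\neq 0$ for
a line bundle $L$ that is a positive rational multiple of $-K_V$.
Then $L$ is also ample on $X$, and Lemma \ref{smoothing}(1) contradicts
Bott vanishing. (For $L=-K_V$, these groups were computed in \cite{BFT}.)
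The group in question is dual to $H^1(V,TV(K_V-L))$.

In the seven families of Picard number 1, $V$ is a complete intersection
in the smooth locus of a weighted projective space $\P$. The largest degree $e$
of an equation is greater than all the weights and greater than the index $r$.
Let $m\leq e$ be greater than all the weights. Then $H^0(V,T\P(-m))=0$, whereas
$H^0(V,N_{V/\P}(-m))\neq 0$. So $H^1(V,TV(-m))\neq 0$. We can take $m=e$ and
$L=O(e-r)$.

For (1.11), the sextic $Y$ in $\P(1,1,1,2,3)$, we can also take $m=4$.
That gives $H^2(Y,\Omega^1_Y(-K_Y))\neq 0$. A 3-fold $V$ of type (2.1)
is the blow-up of such a $Y$ along a curve, and so
$H^2(V,\Omega^1_V(-K_V))\neq 0$ by Lemma \ref{blowup}(1).

In (2.2) and (2.8), there is a double cover $f\colon V\to W$ branched along
a divisor in $|2R|$. Here $(W,R)$ is $(\P^1\times\P^2,O(1,2))$ or
$(\Bl_{\rm pt}\P^3,-K_W/2)$, respectively. View $V$ as a divisor in the total
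space of $R$. Its normal bundle is $f^*(2R)$, and the ambient tangent bundle
is an extension of $f^*TW$ by $f^*R$. Twist by $2K_V=f^*(2K_W+2R)$.
The normal bundle becomes $f^*O(0,2)$ or $O_V$, which has a nonzero section.
The other two bundles become $f^*(\Omega^2_W(0,1))$ and $f^*O(-1,0)$ in (2.2),
and $f^*\Omega^2_W$ and $f^*(-R)$ in (2.8). These have no nonzero sections.
So $H^1(V,TV(2K_V))\neq 0$, as we wanted.

In (1.14), $V$ is an intersection of two quadrics in $\P^5$, and $h=2$.
The normal sequence gives $\chi(V,TV(-1))=6-12=-6$. By Lemma
\ref{smoothing}(2), $\chi(X,\Oh^2_X(1))=-6+\tau<0$, a contradiction.

In the remaining seven families, $h\leq 3$, and so $\tau\leq 6$.
This forces $X$ to be terminal. Indeed, at a point of embedding codimension
$c\geq 2$, the module $T^1_X/\m^2T^1_X$ has length at least
$c(c+4)-(c+3)\geq 7$. At a hypersurface singularity whose quadratic part has
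rank at most 1, the module $T^1_X/\m^3T^1_X$ has length at least $10-3=7$.
So every singular point is an isolated $cA$ point.

De Fernex and Hacon showed that the Mori chamber decomposition of
a $\Q$-factorial terminal Fano 3-fold is preserved by small deformations
\cite[Theorem 1.3]{dFH}. In particular, $X$ and $V$ have the same nef cone.

In (2.25), $V$ is a divisor of degree $(1,2)$ in $\P^1\times\P^3$, and $h=1$.
The line bundle $L=O(1,1)$ is ample on $V$, hence on $X$. The normal sequence
gives $\chi(V,TV(0,-1))=4-8=-4$. So $\chi(X,\Oh^2_X\otimes L)=-4+\tau<0$,
and this family is excluded too.

\section{The families (2.23), (2.28), (3.9), (3.11), (3.14), (4.2)}
\label{six}

We now show that $X$ is one of the eleven 3-folds in Theorem \ref{main}.
In each of the six families, $V$ is the blow-up of the 3-fold $Y$ in
Theorem \ref{main} along a smooth curve $C_V$ \cite{MM}. This curve has the
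same numerical class and arithmetic genus as the curve in our table, and it
lies on an effective divisor in the class of the surface in the table.

The description as a blow-up carries over to $X$. Let $A$ be the pullback
to $V$ of an ample line bundle on $Y$. Since the nef cones agree,
$A$ defines a birational extremal contraction $\pi\colon X\to Y_0$.
The exceptional divisor on $V$ specializes to an effective divisor $E$ on $X$
with $A^2\cdot E=0$ and $A\cdot E^2\neq 0$. Its class is primitive.
So $E$ is the exceptional prime divisor of $\pi$, and its image is a curve $C$.
By Lemma \ref{contraction}, $X=\Bl_CY_0$, where $C$ is integral and lies in the
smooth locus, and $Y_0$ is factorial with isolated lci singularities. Also
$Y_0$ is Fano, by the equality of nef cones applied to $-K_X+E$.
Since $H^1(X,mA)=0$ for $m\geq 0$, the section rings of $A$ give a smoothing
of $Y_0$ with fiber $Y$. But $h^{2,1}(Y)=0$, and so $Y_0$ is smooth by Lemma
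\ref{smoothing}(3). Each of our 3-folds $Y$ is the only smooth Fano 3-fold
in its family, and so $Y_0\cong Y$.

The class of $C$ is determined by the numbers $\pi^*D\cdot E^2$ for divisors
$D$ on $Y$, and $\chi(C,O)=\chi(E,O)$. So $C$ has the class and arithmetic
genus of $C_V$. By semicontinuity, $C$ lies on an effective divisor $S$
in the expected class. Since $X$ is singular, so is $C$. An integral singular
curve of arithmetic genus 1 has one node ($\tau=1$) or one cusp ($\tau=2$).

In (2.28), it follows that $C$ is a nodal or cuspidal plane cubic.
Each is unique up to projective equivalence.

Next, consider (3.9), (3.14) and (4.2), where $Y=P(B,N)$ for a surface $B$.
Let $p\colon Y\to B$ be the projection, and let $S_0$ be the section with
normal bundle $-N$. Since $S_0\cdot C=0$, the curve $C$ is disjoint from $S_0$.
A fiber of $p$ has anticanonical degree 2, and $X$ is Fano. So each fiber
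meets $C$ in a scheme of length at most 1. Thus $C$ maps birationally to a curve
in $B$ of degree 4, 3, or $(2,2)$, respectively. That curve is not contained
in a member of $|N|$. Every divisor in $|S|$ is either $S_0+p^*\Gamma$ with
$\Gamma\in|N|$, or a section disjoint from $S_0$. So $S$ is such a section.
These sections are permuted transitively by $\Aut(Y/B)$, and automorphisms
of $S$ extend to $Y$. So $X$ is determined by the pair $(S,C)$. A subgroup
$\Gm\subset\Aut(Y)$ fixes $S$ pointwise, and hence
$$\dim\Aut(X)\geq 1+\dim\Aut(S,C).$$

In (3.14), $C$ is a nodal or cuspidal cubic. In (4.2), we have
$\chi(V,TV)=-1$. So \eqref{aut} and Lemma \ref{blowup}(2) give $\tau(C)=2$,
and $C$ is cuspidal.

In (3.9), we have $\chi(V,TV)=-5$ and $h=3$. So $\tau(C)=6$, and $\Aut(S,C)$
is finite. A plane curve singularity with $b$ branches has Tjurina number
at most its Milnor number $2\delta-b+1$, and the $\delta$-invariants of an
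integral quartic sum to at most 3. So $C$ is rational and all its
singularities are unibranch. There are five such quartics up to projective
equivalence \cite[section 2.2]{Namba}: the four in Theorem \ref{main},
and $y^3z=x^4$. The last one is preserved by $\Gm$, and so it is excluded.
The other four have finite automorphism groups in $PGL(3)$, because an
integral plane curve of degree at least 3 with infinitely many projective
automorphisms is a monomial curve.

In (3.11), we have $\chi(V,TV)=-2$ and $h=1$. So $C$ is cuspidal and $\Aut(X)$
is finite. The curve $C$ has degree 2 on $O(1,0)$ and degree 3 on $O(0,1)$.
If $S$ were reducible, $C$ would lie in $\P^1\times(\text{line})$ and have
arithmetic genus 2. So $S$ is irreducible, and hence $S=\Bl_q\P^2$.
By its degrees, $C$ is the strict transform of a cuspidal cubic that is smooth
at $q$. Automorphisms of $S$ extend to $Y$. The projective automorphism group
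$\Gm$ of the cubic fixes the flex and acts simply transitively on the other
smooth points. So $q$ is not the flex, and this determines $X$.

Finally, consider (2.23). Again $\chi(V,TV)=-2$ and $h=1$, so that $C$ is
cuspidal and $\Aut(X)$ is finite. The curve $C$ has degree 4 and spans a
hyperplane $\P^3$. The translations of the cuspidal curve act transitively
on its line bundles of degree 4. So we can take $C$ to be parametrized by
$[x_0,x_2,x_3,x_4]=[1,t^2,t^3,t^4]$. Its projective automorphism group
is $\Gm$, and the quadrics containing it are
$$\alpha(x_0x_4-x_2^2)+\beta(x_2x_4-x_3^2)=0.$$
The two quadrics with $\alpha\beta=0$ are cones, and they are preserved
by $\Gm$. The others are smooth, and they form a single $\Gm$-orbit with
finite stabilizers. By Witt's extension theorem, every projective isomorphism
between hyperplane sections of $Q$ extends to an automorphism of $Q$.
Since $\Aut(X)$ is finite, $S$ is smooth, and this determines $X$.
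The argument also shows that a cuspidal curve $C$ of degree $(2,2)$ in
$S=\P^1\times\P^1$ is unique up to $\Aut(S)$, with $\Aut(S,C)$ finite.
So there is only one 3-fold in row (4.2) as well.

\section{Bott vanishing for the eleven 3-folds}

Let $C\subset S\subset Y$ be any of the eleven triples in Theorem \ref{main},
and let $\pi\colon X\to Y$ be the blow-up along $C$. By Lemma \ref{blowup} and
its proof, $X$ is terminal, with the singularities listed. It is factorial,
because the exceptional divisor $E$ is an integral Cartier divisor with
smooth complement.

Let $N$ be the normal bundle of $S$ in $Y$. On $\F_1$, write $f$ and $l$
for the restrictions of $O(1,0)$ and $O(0,1)$; then $N=f+l$ and $C\sim f+2l$.
In every case, $C-N$ is nef, and
$$A_0:=-K_S+N-C$$
is $O(1)$, $O(1,1)$, or $f+l$. So $A_0$ is ample, and every ample line bundle
on $S$ is $A_0$ plus a nef line bundle.

The strict transform $S'=\pi^*S-E$ is a Cartier divisor isomorphic to $S$,
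with normal bundle $N-C$. We have $-K_X=S'+\pi^*G_0$, where $G_0=-K_Y-S$
is ample in each case. Also, $-K_X|_{S'}=A_0$ is ample. So, for small
$\epsilon>0$, the divisor $(1+\epsilon)S'+\pi^*G_0$ is nef, while
$\epsilon S'+\pi^*G_0$ is ample. Therefore $X$ is Fano. The eleven 3-folds are
distinguished by their Picard numbers, degrees $(-K_X)^3$, and singularities.

The choice of singularities of $C$ enters through the following lemma.

\begin{lemma}
\label{surface}
For every nef line bundle $M$ on $S$, the sheaf $TS(-\log C)\otimes M$ has no
higher cohomology.
\end{lemma}

\begin{proof}
The sheaf $\T=TS(-\log C)$ is reflexive, hence a vector bundle of rank 2,
with determinant $-K_S-C$. We have an exact sequence
$$0\to\T\to TS\to O_C(C)\to T^1_C\to 0.$$
So $\chi(S,\T)$ is $8-9+\tau(C)$ for a plane cubic, $8-14+6$ for our quartics,
and $6-8+2$ on $\P^1\times\P^1$ or $\F_1$. That is, it is 1 for the cuspidal
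plane cubic and 0 otherwise. By section \ref{six}, this is equal to
$\dim\Aut(S,C)=h^0(S,\T)$ in every case. Next, $H^2(S,\T)$ is dual to
$H^0(S,\T(2K_S+C))$. This group is zero, since $h^0(S,-2K_S-C)\geq 2$ and
$h^0(S,\T)\leq 1$. It follows that $H^1(S,\T)=0$ too. That proves the lemma
for $M$ trivial.

The nef monoid of $S$ is generated by the class of a line, the two rulings,
or $f$ and $l$. If $M$ is not trivial, choose one of these classes such that
subtracting it from $M$ leaves a nef class, and let $\Gamma\cong\P^1$ be
a general curve in that class. By induction, it suffices to show that
$H^1(\Gamma,\T\otimes M)=0$. Since $\Gamma$ is transverse to $C$, there is
an exact sequence
$$0\to T\Gamma(-C)\to\T|_{\Gamma}\to O_{\Gamma}(\Gamma)\to 0.$$
In every case, $C\cdot\Gamma\leq\Gamma^2+3\leq M\cdot\Gamma+3$. So both line
bundles have degree at least $-1$ after tensoring with $M$.
\end{proof}

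Let $L$ be an ample line bundle on $X$. Write $L=mS'+\pi^*G$ for a line
bundle $G$ on $Y$. The degree of $L$ on a fiber of $E\to C$ is $m$,
and so $m\geq 1$. We claim that $G$ is ample. It is enough to span the cone
of curves of $Y$ by images of curves on which $S'$ has nonpositive degree.
For $Y=\P^3$, $Q$, or $\P^1\times\P^2$, we can use the curves in $S'$.
For $Y=P(S,N)$, we use the curves in the negative section $S_0$ and the strict
transform of a fiber that meets $C$. This proves the claim.

We reduce to $m=1$ by Totaro's inductive argument \cite[Lemma 3.1]{Totaro}.
If $m\geq 2$, then $L-S'=((m-1)L+\pi^*G)/m$ is ample. Since $S'$ lies in the
smooth locus of $X$, the sheaf $\Oh^i_X(L)$ has a filtration with quotients
$$\Oh^i_X(L-S'),\qquad \Omega^{i-1}_{S'}(L-S'),\qquad \Omega^i_{S'}(L).$$
The last two have no higher cohomology, because $S'$ is a toric surface.
So we may assume that $L=S'+\pi^*G=\pi^*(S+G)-E$.

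Let $A=L|_{S'}=G|_S+N-C$, an ample line bundle on $S$. The bundles
$\Omega^1_Y(G)$ and $\Omega^2_Y(G)$ have no higher cohomology. If $Y$ is toric,
this is Bott vanishing on $Y$. If $Y=Q$, then ampleness of $A$ gives $G=O(k)$
with $k\geq 2$. The vanishing for $k=2$ is shown in \cite[section 5]{Totaro},
and the case $k>2$ follows from the same filtration for a smooth hyperplane
section of $Q$.

Consider 1-forms. The sheaf $\Omega^1_X$ is reflexive, since $X$ has isolated
lci singularities. By Lemma \ref{blowup}(1), $\Omega^1_X\otimes L$ has the same
cohomology as $\Omega^1_Y\otimes I_C(S+G)$. By the sequence
$0\to O_Y(-S)\to I_C\to O_S(-C)\to 0$ and the conormal sequence of $S$,
the latter sheaf has a filtration with quotients
$$\Omega^1_Y(G),\qquad O_S(A-N),\qquad \Omega^1_S(A).$$
We have treated the first, and the third has no higher cohomology because $S$
is toric. Outside row (3.9), we have $N=A_0$, and so $A-N$ is nef. In row (3.9),
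$A-N$ is $O(k)$ on $\P^2$ with $k\geq -1$. So the second has no higher
cohomology either.

For 2-forms, we have $\Oh^2_X\otimes L=TX\otimes\pi^*(K_Y+S+G)$. By Lemma
\ref{blowup}(2), this has the same cohomology as
$TY(-\log C)\otimes O(K_Y+S+G)$. In local coordinates with $S=\{z=0\}$ and
$I_C=(z,\varphi(x,y))$, we see that $TY(-\log C)$ has a filtration with
quotients $TY(-S)$, $TS(-\log C)$, and $O_S(N-C)$. The restriction of $K_Y+S+G$
to $S$ is the nef line bundle $A-A_0$. After twisting, the three quotients
become
$$\Omega^2_Y(G),\qquad TS(-\log C)\otimes O_S(A-A_0),\qquad O_S(K_S+A).$$
These have no higher cohomology, by the vanishing on $Y$ above,
Lemma \ref{surface}, and Kodaira vanishing, respectively.

So the eleven 3-folds satisfy Bott vanishing. Together with sections \ref{fail}
and \ref{six} and Totaro's classification in the smooth case,
this proves Theorem \ref{main}.

\section{Higher dimensions}

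We now prove Theorem \ref{high}. The varieties listed there are toric, and so
they satisfy Bott vanishing. Conversely, let $X$ be as in the theorem and
assume Bott vanishing. Write $-K_X=rH$, where $r$ is the index.
By Lemma \ref{smoothing}, $X$ has a smoothing, and its fiber $V$ has the same
index. Put $t_k=\chi(V,TV(-kH))$ and $\tau=\tau(X)$. Then
\begin{equation}
\label{tk}
h^0(X,TX(-kH))=t_k+\tau\qquad\text{for }0\leq k<r.
\end{equation}
Since $|H|$ is not empty, we have $t_0\geq t_1\geq\cdots\geq t_{r-1}$.

We also use Wahl's theorem \cite[Theorem 2]{Wahl}: if $L$ is an ample line
bundle on a normal projective variety $X$ of dimension at least 2 and
$H^0(X,TX(-L))\neq 0$, then $(X,L)$ is the cone over a divisor in $|L|$.
The Picard group of such a cone is $\Z L$. So the left side of \eqref{tk}
is zero for $k\geq 2$, and also for $k=1$ if $\rho(X)\geq 2$.

The possibilities for $V$ were classified by Kobayashi--Ochiai, Fujita, Mukai,
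and Wi\'sniewski; see \cite{Fujita, Mukai, Mella, Wis4, Wis} and
\cite[Chapter 12]{IP}. In each case, we will either get a contradiction
or show that $\tau=0$. In the latter case $X$ is smooth, and we can repeat
the argument with $V=X$.

Suppose first that $r\geq 3$. There are six cases.

(a) $V$ is $\P^n$, $\P^2\times\P^2$, $\P^3\times\P^3$, or the blow-up of $\P^5$
along a line. Toric Bott vanishing and Wahl's theorem give $t_2=0$,
and so $\tau=0$.

(b) $V$ is a quadric, with $r=n\geq 4$. Then $t_2=-1$ and $t_3=0$,
a contradiction.

(c) $V$ is a del Pezzo manifold of degree at most 4 or a Mukai manifold of
genus at most 5, with Picard number 1. So $V$ is a weighted complete
intersection, say with weights $a_i$ and degrees $d_j$. For a smooth divisor
$D\in|H|$, let $p_k=h^0(D,O(k))$. The Euler and normal sequences give
$$t_1-t_2=\chi(D,TV(-1))=\sum_ip_{a_i-1}-\sum_jp_{d_j-1}.$$
For degrees $1,2,3,4$, this number is
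$$2p_1+1+p_2-p_5,\qquad 2p_1+1-p_3,\qquad p_1+1-p_2,\qquad 1-p_1.$$
For genera $2,3,4,5$, it is
$$p_1+1+p_2-p_5,\qquad p_1+1-p_3,\qquad 1-p_2,\qquad 1-2p_1.$$
In all these cases, $p_1\geq 3$, $p_2>p_1+1$, $p_3>2p_1+2$, and
$p_5\geq p_2+p_3-1$. So $t_1<t_2$, a contradiction.

(d) $V$ is a linear section of codimension $c\geq 0$ of $G=\Gr(2,5)$,
$\Gr(2,6)$, the spinor variety $OG(5,10)$, or the Lagrangian Grassmannian
$LG(3,6)$; or $G=\P^3\times\P^3$ and $c=1$. By the Borel--Weil--Bott theorem,
$TG(-k)$ has no cohomology for $0<k<r+c$, where $r+c$ is the index of $G$.
The Koszul resolution and the normal sequence give $t_1=-c$ and $t_2=0$.
So $c=0$ and $\tau=0$. But Bott vanishing fails for the four homogeneous
varieties that remain \cite[section 4]{BTLM}, \cite{Belmans}.

(e) $V$ is a Mukai manifold of genus 6 and dimension 5 or 6. Up to deformation,
it is a quadric section of $\Gr(2,5)$ or a double cover of $\Gr(2,5)$ branched
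along one. The vanishing used in (d) gives $t_1=-10$ and $t_2=-1$,
a contradiction.

(f) $V$ is $\P^2\times Q$ or the 5-dimensional adjoint variety of $G_2$.
For $\P^2\times Q$, the K\"unneth formula gives $t_2=0$. The adjoint variety has
a contact sequence $0\to F\to TV\to O(1)\to 0$ with $F^*\cong F(-1)$ and
$K_V=O(-3)$. The bundle $F(-2)$ is its own Serre dual in odd dimension, and so
$t_2=0$ again. Thus $\tau=0$. Bott vanishing fails for $\P^2\times Q$, because
$H^1(Q,\Omega^2_Q(1))\neq 0$. It fails for the adjoint variety by
Belmans \cite{Belmans}.

It remains to treat $r=2$, where $n=4$. Let $D\in|H|$ be a smooth divisor
in $V$. It is a Fano 3-fold of degree $d=H^4$, with the same Picard number
$\rho$ as $V$. Put $h=h^{2,1}(D)$. Restricting to $D$ and using \eqref{chi},
we find that
\begin{align*}
t_0-t_1&=\chi(D,TD)+\chi(D,-K_D)=d+\rho-h-15,\\
\chi(V,\Omega^2_V(H))&=\chi(V,\Omega^2_V)+\chi(D,\Omega^1_D)+\chi(D,TD)
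\leq b_4(V)+\tfrac12d-18.
\end{align*}
Both left sides are nonnegative, the second by Lemma \ref{smoothing}(1). So
$$d+\rho-h\geq 15\qquad\text{and}\qquad b_4(V)+\tfrac12d\geq 18.$$

If $\rho=1$, then $d\leq 18$, and the first inequality leaves only $d=18$.
In that case $V$ is a hyperplane section of the adjoint variety of $G_2$,
with $b_4(V)=2$, and the second inequality fails.

If $\rho\geq 2$, there are 18 families \cite{Wis4}. The first inequality fails
for the double cover of $\P^2\times\P^2$, where $(d,h)=(12,9)$, and for the
divisor of degree $(1,2)$ in $\P^2\times\P^3$, where $(d,h)=(16,5)$.
The second fails for the following twelve families. Here $V_k$ is a del Pezzo
3-fold of degree $k$, and $W$ is the flag manifold $GL(3)/B$.
\begin{center}
\begin{tabular}{l|cc}
$V$ & $d$ & $b_4$\\
\hline
$\P^1\times V_k$, for $1\leq k\leq 5$ & $4k$ & 2\\
$\P^1\times W$ & 24 & 4\\
intersection of two divisors of degree $(1,1)$ in $\P^3\times\P^3$ & 20 & 6\\
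divisor of degree $(1,1)$ in $\P^2\times Q$ & 20 & 4\\
blow-up of the quadric 4-fold along a conic & 22 & 4\\
blow-up of the quadric 4-fold along a line & 26 & 4\\
projectivized null-correlation bundle on $\P^3$ & 24 & 2\\
$\P_Q(O\oplus O(1))$ & 30 & 2
\end{tabular}
\end{center}
The other four are the toric varieties $\P^1\times\P^3$,
$\P^1\times\Bl_{\rm pt}\P^3$, $(\P^1)^4$, and $\P_{\P^3}(O\oplus O(2))$.
For these, toric Bott vanishing and Wahl's theorem give $t_1=0$.
Since $\rho(X)\geq 2$, equation \eqref{tk} gives $\tau=0$.
Theorem \ref{high} is proved.

\end{document}
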